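\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\kd}{\mathcal D}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\kh}{\mathcal H}
\newcommand{\ki}{\mathcal I}
\newcommand{\kl}{\mathcal L}
\newcommand{\km}{\mathcal M}
\newcommand{\kn}{\mathcal N}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kq}{\mathcal Q}
\newcommand{\kt}{\mathcal T}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{sub}[lemma]{}
\newenvironment{proof}{\noindent Proof:\quad}{\hfill$\Box$\medskip}

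\begin{document}

\title{\Large\bf K3 Surfaces and the Components of the Moduli Space of
Instanton Bundles on $\PP_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents
\newpage

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The rank--$2n$ instanton bundles on $\PP_{2n+1}$ with $c_2=k$, introduced in
\cite{OS}, form a moduli space $MI_{2n+1}(k)$ whose components are largely
unknown for $n\ge2$. Three families have been studied for arbitrary $k$: the
special bundles \cite{ST}, and the 't~Hooft and Rao--Skiti bundles, see
\cite{CHMS}. Their dimensions grow linearly with $k$, and so does the tangent
space at a special symplectic bundle, computed by Ottaviani and Trautmann
\cite{OT}. The moduli space is singular for $k\ge3$, \cite{AO2}, \cite{MO}.
Reducibility was found on $\PP_5$ for small $k$ in \cite{AO3}, and for the
symplectic moduli spaces it was derived in \cite{CHMS} from a conjecture of
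Ottaviani. Components are hard to identify for large $k$ because the
obstruction space grows quadratically.

We construct instanton bundles of a new kind, from line bundles on K3
surfaces, and determine their deformations. For every $n\ge2$ and every
$k>24(n+2)$ we obtain stable bundles $\ke\in MI_{2n+1}(k)$ with
\[
   h^1\End(\ke)\le c(n),
\]
where the constant does not depend on $k$. For $n\ge5$ a variant of the
construction gives smooth points of the moduli space with
\[
   h^1\End(\ke)=4n^2+8n+22 .
\]
Up to projective transformations these bundles depend on exactly $22$
parameters, namely the $18$ moduli of a K3 surface with two given divisor
classes and the positions of two points on it. The surface and the points can
be recovered from the bundle.

Thus for $n\ge2$ the moduli space has components whose dimension does not grow
with $k$ at all, and it is reducible for all large $k$. For $n\ge5$ each
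factorization $k+n+2=m^2e$ with $e\ge2$ gives its own generically smooth
component, so that on a fixed projective space the number of components is
unbounded, see section 4. For $n=2,3,4$ we prove only the bound, and we do not
determine the dimension of the whole moduli space.

The monad of $\ke$ is obtained by applying $H^1$ to a Koszul complex on a
surface $S$, twisted by a line bundle of very negative square. We express
$\Ext^1(\ke,\ke)$ as a hypercohomology group on $S\times S$ and show that only
the diagonal contributes to it. On the diagonal the line bundle cancels
against its Serre dual, and with it the dependence on $k$ disappears. The main
outside tools are Beilinson's resolution of the diagonal and Mumford's theorem
on zero--cycles.

\section*{Notation}

\begin{itemize}
\item The ground field is $\CC$, $n\ge2$, and $U=\CC^2$. Elements of
$U\otimes R$ are written as pairs $(x,y)$ with $x,y\in R$.

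\item $\PP V$ is the space of lines in $V$. We write $\PP=\PP V$ when
$\dim V=2n+2$.

\item Stability is meant in the sense of Mumford--Takemoto. As in \cite{OT},
$MI_{2n+1}(k)$ is the open subscheme of instanton bundles in the Maruyama
scheme. Its tangent space at a stable bundle is $\Ext^1(\ke,\ke)$.

\item Line bundles on a polarized surface $(S,H)$ are often written
additively. We put $L(j)=L+jH$ and $L'=K_S-L$.

\item On a product of two polarized varieties $\kf(i,j)$ denotes the twist by
$\ko(i)\boxtimes\ko(j)$. The diagonal of $S\times S$ is $\Delta$ and its ideal
sheaf is $\ki$.

\item $\kh^i$ denotes the cohomology sheaves of a complex and $\HH^i$ its
hypercohomology.

\item $\mathfrak m_{p,D}\subset\ko_D$ is the ideal of a point $p$ on a curve
$D$.
\end{itemize}

\section{Instanton bundles from surfaces}

\begin{sub}\label{monads}\rm
A $k$--instanton is a bundle $\ke$ of rank $2n$ on $\PP$ with Chern polynomial
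$(1-t^2)^{-k}$ such that each $\ke(d)$, $-2n-1\le d\le0$, has at most one
non--zero cohomology group. The $k$--instantons are exactly the cohomology
bundles of monads
\begin{equation}\label{monad}
 A\otimes\ko(-1)\stackrel{a}{\longrightarrow}W\otimes\ko
 \stackrel{b}{\longrightarrow}B\otimes\ko(1)
\end{equation}
with $\dim A=\dim B=k$ and $\dim W=2k+2n$, and homomorphisms of instantons
correspond bijectively to homomorphisms of monads, see \cite{OS}, \cite{AO1}
and \cite[section 2]{Ho}. The restriction of $\ke$ to the line spanned by
$v,w\in V$ is trivial if and only if $b(w)a(v):A\to B$ is bijective.
\end{sub}

\begin{sub}\label{construction}\rm
Let $S$ be a smooth projective surface, $H$ a very ample line bundle with
$H^2=2n$, and $L$ a line bundle. We call $(S,H,L)$ {\bf admissible} if
\[
 H\cdot L=H\cdot L'\qquad\mbox{and}\qquad H^0L(5)=H^0L'(5)=0 .
\]
By Serre duality we then have
\begin{equation}\label{vanishing}
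 H^0L(j)=H^0L'(j)=H^2L(-j)=H^2L'(-j)=0\qquad\mbox{for } j\le5 .
\end{equation}
Riemann--Roch gives $\chi L(j)=\chi L+nj^2$. With $k=-\chi L-n$ the spaces
\[
 A=H^1L(-1),\qquad C=H^1L,\qquad B=H^1L(1)
\]
therefore have dimensions $k$, $k+n$, $k$.

Put $N=U\otimes H$ and choose a subspace $V\subset H^0N$ of dimension $2n+2$.
Applying $H^1$ to the Koszul complexes $L(-1)\otimes\Lambda^\bullet N$ of the
sections in $V$, we obtain a complex (\ref{monad}) with $W=U\otimes C$ and
\[
 a(x,y)f=(xf,yf),\qquad b(x,y)(c,c')=yc-xc' .
\]
Its dual is, up to signs, the complex obtained from $L'$. So it is a monad
exactly when $a(v)$ is injective for all $v\ne0$, both for $L$ and for $L'$.
In that case we denote its cohomology by $\ke(L,V)$.
\end{sub}

\begin{lemma}\label{stable}
Let $R\subset H^0H$ have dimension $n+1$. Assume that every non--zero $x\in R$
is injective on $H^1L(-1)$ and on $H^1L'(-1)$. Then $\ke=\ke(L,U\otimes R)$ is
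defined. It is stable, and trivial on a general line.
\end{lemma}

\begin{proof}
The first statement follows from \ref{construction}. Multiplication defines a
morphism $\PP A\times\PP R\to\PP C$, which is finite because it pulls $\ko(1)$
back to $\ko(1,1)$. For $0\ne y\in R$ the kernel of $y:C\to B$ has dimension
$n$. The preimage of its projectivization has dimension at most $n-1$ and does
not dominate $\PP R$. Hence $xy:A\to B$ is bijective for general $x$. So every
point of the subspaces $\PP^+=\{y=0\}$ and $\PP^-=\{x=0\}$ lies on a line on
which $\ke$ is trivial. By openness this holds for the general line through
such a point, and for the general line in $\PP$.

Let $\CC^*$ act on $U$ with weights $1,-1$. The monad is equivariant, and
\[
 \ke|\PP^\pm=\Coker\big(A\otimes\ko(-1)\to C\otimes\ko\big)\ \oplus\
 \Ker\big(C\otimes\ko\to B\otimes\ko(1)\big),
\]
where the first summand has weight $\pm1$ and the second has weight $\mp1$.
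The summands have rank $n$ and degrees $k$ and $-k$. They are stable, since
Steiner bundles of rank $n$ on $\PP_n$ are stable \cite{BS}.

Suppose that $\ke$ is not stable. Being trivial on a line, it then has a
saturated subsheaf of degree $0$ and rank $j$ with $0<j<2n$. This gives a
non--zero section $\sigma$ of $\Lambda^j\ke$ which is decomposable at each
point. Such sections form a closed invariant subset of
$\PP H^0\Lambda^j\ke$, so we may take $\sigma$ to be an eigenvector. It has no
zero on $\PP^\pm$, for otherwise it would vanish on the general line through
that zero.

Thus $\sigma$ defines invariant subbundles of degree $0$ of $\ke|\PP^+$ and
$\ke|\PP^-$. Let $j_+,j_-$ be the ranks of their parts of weight $1,-1$. These
ranks are the same on $\PP^+$ and $\PP^-$, since $j_++j_-=j$ and $j_+-j_-$ is
the weight of $\sigma$. Stability of the summands gives
\[
 0\le(j_+-j_-)k/n\quad\mbox{on }\PP^+,\qquad
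 0\le(j_--j_+)k/n\quad\mbox{on }\PP^-,
\]
with strict inequalities unless $j_+,j_-\in\{0,n\}$. Hence $j=0$ or $j=2n$, a
contradiction.
\end{proof}

\begin{sub}\label{K3}\rm{\bf K3 surfaces}:
From now on we fix $k>24(n+2)$ and a factorization
\[
 k+n+2=m^2e,\qquad m\ge1,\quad e\ge2 .
\]
Let $d=n$ or $d=n+1$. Every even lattice of signature $(1,1)$ is the Picard
lattice of a projective K3 surface \cite[section 2]{Mo}. So there is a K3
surface $S_0$ with
\[
 {\rm Pic}\,S_0=\ZZ h\oplus\ZZ\lambda,\qquad h^2=2d,\quad h\cdot\lambda=0,
 \quad\lambda^2=-2e .
\]
No class of square $-2$ is orthogonal to $h$, so after a change of sign and
reflections we may assume that $h$ is ample. We put $L_0=m\lambda$. Then
$\chi L_0=-k-n$, and the following holds.

\begin{itemize}
\item[(i)] All members of $|h|$ are reduced and irreducible, because the
degree of every curve is a multiple of $2d$.

\item[(ii)] The classes $5h\pm L_0$ are not effective. Indeed, the class
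$\alpha h+\beta\lambda$ of an irreducible curve has $\alpha\ge1$ and square at
least $-2$, so that $|\beta|\sqrt e\le\alpha\sqrt{d+1}$. By addition this
inequality holds for all effective classes, whereas $m^2e>25(d+1)$.

\item[(iii)] $h$ is very ample by \cite{SD}, since it is primitive, $h^2\ge4$,
and there is no curve of degree at most $2$. For $d\ge6$ its sections separate
all subschemes of length $4$. This follows from \cite[Theorem 1.1]{Kn}, by
which it suffices that $h^2\ge12$ and that all curves have degree greater
than $8$.
\end{itemize}
The next two lemmas apply equally to $-L_0$.
\end{sub}

\begin{lemma}\label{finite}
Let $\Pi\subset S_0$ be finite. There is no locally closed curve
$T\subset|h|$ such that $L_0$ is trivial on $D\setminus\Pi$ for all $D\in T$.
\end{lemma}

\begin{proof}
Assume that $T$ is such a curve, which we may take irreducible. Let
$Y\to\bar T$ be a smooth projective model of the family of curves over $T$,
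with its generically finite morphism $\nu:Y\to S_0$. The general fibre is the
normalization of the corresponding $D$. After a finite base change we may
assume that the horizontal curves in $\nu^{-1}(\Pi)$ are sections.

On a general fibre $\nu^*L_0$ is equivalent to an integral combination of
these sections. There are only countably many combinations, so one of them,
say $\Gamma$, occurs for infinitely many fibres. Then
$\nu^*L_0\sim\Gamma+\Phi$ with a vertical divisor $\Phi$. Each component of
$\Gamma+\Phi$ is mapped by $\nu$ to a point or, by (i), onto a member of
$|h|$. As $L_0\cdot h=0$, we get $(\nu^*L_0)^2=0$. This contradicts
$L_0^2<0$.
\end{proof}

\begin{lemma}\label{mumford}
For a general point $p\in S_0$ only finitely many $D\in|h|$ through $p$
satisfy $\Hom(\mathfrak m_{p,D},L_0|D)\ne0$.
\end{lemma}

\begin{proof}
A non--zero homomorphism is injective by (i), and its cokernel has length $1$
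because $L_0|D$ has degree $0$. So
$\mathfrak m_{p,D}\cong\mathfrak m_{r,D}\otimes L_0$ for some $r\in D$. The
triples $(D,p,r)$ with this property form a constructible set. If the lemma is
false, this set contains a smooth irreducible variety $\Sigma$ of dimension at
least $3$ for which the projection $p:\Sigma\to S_0$ is dominant.

In the Grothendieck group of $S_0$ we have
\[
 [\ko_p]-[\ko_r]=[\ko_D]-[L_0|D]=(1-[L_0])(1-[\ko(-h)]).
\]
Taking $c_2$ we see that the rational equivalence class of $p-r$ is constant
on $\Sigma$. By Mumford's theorem this implies $p^*\omega=r^*\omega$, where
$\omega$ is the symplectic form of $S_0$, see \cite{Mu} and
\cite[chapter 10]{Vo}. At a general point of $\Sigma$ this form has rank $2$,
so its kernel equals both $\Ker dp$ and $\Ker dr$. Hence there is a curve in
$\Sigma$ on which $p$ and $r$ are constant. It maps injectively to $|h|$, and
this contradicts Lemma \ref{finite} with $\Pi=\{p,r\}$.
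\end{proof}

\begin{proposition}\label{existence}
In each of the following cases $(S,H,L)$ is admissible, and $\ke(L,V)$ is a
stable $k$--instanton which is trivial on a general line.
\begin{itemize}
\item[(a)] $d=n$, $(S,H,L)=(S_0,h,L_0)$, and $V$ is a general subspace of
codimension $2$ in $U\otimes H^0H$.
\item[(b)] $n\ge5$, $d=n+1$, $\pi:S\to S_0$ is the blow--up of a general pair
of points $p,q$ with exceptional curves $E_p,E_q$, and
\[
 H=\pi^*h-E_p-E_q,\qquad L=\pi^*L_0+E_p,\qquad V=U\otimes H^0H .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Admissibility follows from \ref{K3}, and $h^0H=n+2$. Let $x\in H^0H$
define the curve $D$. The kernels of $x$ on $H^1L(-1)$ and on $H^1L'(-1)$ are
$H^0(L_0|D)$ and $H^0(-L_0|D)$. They vanish unless $L_0|D$ is trivial. This is
a closed condition on $D$, so by Lemma \ref{finite} it holds for only finitely
many $D$. Lemma \ref{stable} therefore applies to a general hyperplane
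$R\subset H^0H$. The assertions are open in $V$, so they hold for general $V$.

(b) Let $\zeta\subset S$ have length $2$. As $-E_p-E_q$ is relatively very
ample, the ideal of $\{p,q\}$ surjects onto $\pi_*\ko_\zeta(-E_p-E_q)$, and
the kernel is an ideal of colength $4$. Hence $H$ is very ample by (iii), with
$H^2=2n$ and $h^0H=n+1$. We have $L'=-\pi^*L_0+E_q$, so that
$H\cdot L=H\cdot L'=1$, and $\chi L=\chi L_0$. Together with (ii) this gives
admissibility.

A non--zero $x\in H^0H$ defines a curve $D\in|h|$ through $p$ and $q$. The
transpose of $x:H^1L(-1)\to H^1L$ is $x:H^1L'\to H^1L'(1)$. Applying $R\pi_*$
to $L'\to L'(1)$ gives the first map of the exact sequence
\[
 0\to\ko(-L_0)\to I_p(h-L_0)\to
 \mathfrak m_{p,D}\otimes\omega_D(-L_0)\to0 ,
\]
where $I_p$ is the ideal of $p$ in $S_0$. By duality on $D$, the transpose is
surjective if $\Hom(\mathfrak m_{p,D},L_0|D)=0$. For general $p$ this fails
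for only finitely many $D$, by Lemma \ref{mumford}, and a general $q$ lies on
none of them. Exchanging $(p,L_0)$ with $(q,-L_0)$ gives the same conclusion
for $L'$. So Lemma \ref{stable} applies to $R=H^0H$.
\end{proof}

\begin{remark}\rm
In case (a), if $x,y$ define distinct curves $D_x,D_y$, the fibre of $\ke$ at
$(x,y)$ is $\Ext^1(\ko_{D_x},L(1)|D_y)$. Sheaves of such Ext groups on
products of moduli spaces of sheaves on a K3 surface have been studied by
Markman \cite{Mar}. We do not use his results.
\end{remark}

\section{Representing $\Ext^1(\ke,\ke)$}

\begin{sub}\label{complex}\rm
Let $(S,H,L)$ be admissible and assume that $\ke=\ke(L,V)$ is defined. On
$X=S\times S$ we put
\[
 \kl=L\boxtimes L',\qquad\km=\ko(1,0)\oplus\ko(0,1),\qquad\kn=U\otimes\km .
\]
Note that $\kl|\Delta=K_S$. Evaluation on the two factors gives a homomorphism
$\varphi:V\otimes\ko\to\kn$. Let $\kd$ be the complex
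\[
 \kd=\big[S^2V\otimes\ko\longrightarrow V\otimes\kn\longrightarrow
 \Lambda^2\kn\big](-1,-1)
\]
in degrees $-2,-1,0$, with differentials
$vw\mapsto v\otimes\varphi(w)+w\otimes\varphi(v)$ and
$v\otimes s\mapsto\varphi(v)\wedge s$. We have
$\kh^0\kd=(\Lambda^2\Coker\varphi)(-1,-1)$. On the open set where $\varphi$ is
surjective, the only cohomology sheaf is
$\kh^{-2}\kd=(S^2\Ker\varphi)(-1,-1)$.
\end{sub}

\begin{proposition}\label{represent}
$\Ext^1(\ke,\ke)^\vee\cong\HH^1(X,\kl\otimes\kd)$.
\end{proposition}

\begin{proof}
Write $M^{-1},M^0,M^1$ for $A,W,B$ and put
$T^i=\bigoplus_j\Hom(M^j,M^{j+i})$. The bundle $\End(\ke)$ is the only
cohomology of the endomorphism complex of the monad, whose terms are
$T^i\otimes\ko(i)$, $|i|\le2$. These terms have no higher cohomology. Hence
$\Ext^1(\ke,\ke)^\vee$ is the middle homology of
\begin{equation}\label{dual}
 S^2V\otimes T^{2\vee}\longrightarrow V\otimes T^{1\vee}\longrightarrow
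 T^{0\vee}.
\end{equation}
We have $M^j=H^1(L(-1)\otimes\Lambda^{1+j}N)$, and by Serre duality
$M^{j\vee}=H^1(L'(-1)\otimes\Lambda^{1-j}N)$. By (\ref{vanishing}) and the
K\"unneth formula, $\kl(-1,-1)\otimes\Lambda^{2-i}\kn$ has cohomology only in
degree $2$, and this group is $T^{i\vee}$. The monad and its dual are both
given by exterior multiplication with $v\in V$. Therefore (\ref{dual}) is
isomorphic to the complex obtained by applying $H^2$ to the terms of
$\kl\otimes\kd$. Its middle homology is $\HH^1(\kl\otimes\kd)$.
\end{proof}

\begin{lemma}\label{H3}
Let $\kp_1\to\kp_0\to\kf\to0$ be a complex of coherent sheaves on $X$ which is
exact outside a closed set of dimension at most $2$. If
$H^3\kp_0=H^4\kp_1=0$, then $H^3\kf=0$.
\end{lemma}

\begin{proof}
The image of $\kp_1$ in $\kp_0$ has no $H^4$, so the cokernel $\kf_0$ has no
$H^3$. The kernel and cokernel of $\kf_0\to\kf$ are supported in dimension at
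most $2$. Hence $H^3\kf_0\to H^3\kf$ is surjective.
\end{proof}

\begin{proposition}\label{local}
Assume that $\varphi$ is surjective outside a closed set of dimension at most
$2$. Then for every direct summand $\kd_1$ of $\kd$
\[
 \dim\HH^1(\kl\otimes\kd_1)\le
 h^2(\kl\otimes\kh^{-1}\kd_1)+h^1(\kl\otimes\kh^0\kd_1).
\]
\end{proposition}

\begin{proof}
By the hypercohomology spectral sequence it suffices to show that
$H^3(\kl\otimes\kh^{-2}\kd)=0$. The Buchsbaum--Rim complex of $\varphi$,
\cite[A2.6]{Ei}, ends with
\[
 \kq_1=\Lambda^6V\otimes\kn^\vee(-2,-2)\to
 \kq_0=\Lambda^5V\otimes\ko(-2,-2)\to V\otimes\ko\to\kn ,
\]
and is exact where $\varphi$ is surjective. It induces a complex
\[
 \kl\otimes\kq_1\otimes\kq_0(-1,-1)\to\kl\otimes S^2\kq_0(-1,-1)\to
 \kl\otimes\kh^{-2}\kd\to0
\]
which is exact on the same open set. The second term is a sum of copies of
$\kl(-5,-5)$, and the first is a sum of copies of $\kl(-6,-5)$ and
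$\kl(-5,-6)$. Since $H^2L(-5)=H^2L'(-5)=0$, the K\"unneth formula gives the
hypotheses of Lemma \ref{H3}.
\end{proof}

\section{Determination of $\Ext^1(\ke,\ke)$}

We begin with the bundles of type (a), for which it is enough to know the
supports of the cohomology sheaves of $\kd$.

\begin{proposition}\label{bounded}
There is a constant $c(n)$, depending only on $n$, such that the bundles of
Proposition \ref{existence}(a) satisfy $\dim\Ext^1(\ke,\ke)\le c(n)$.
\end{proposition}

\begin{proof}
At a point outside $\Delta$ the space $H^0N$ surjects onto the
$4$--dimensional fibre of $\kn$. The subspaces $V$ for which $\varphi$ has
corank at least $1$, respectively $2$, at this point have codimension
$2n-1\ge3$, respectively $4n>4$, in the Grassmannian. So for general $V$ the
map $\varphi$ is surjective outside the union of $\Delta$ and a set of
dimension at most $1$, and its cokernel is locally cyclic outside $\Delta$.
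Consequently there is an $r$ such that $\ki^r\kh^0\kd=0$ and
$\ki^r\kh^{-1}\kd$ is supported in dimension at most $1$.

Write ${\rm gr}^i\kf=\ki^i\kf/\ki^{i+1}\kf$. As $\kl|\Delta$ is trivial,
Propositions \ref{represent} and \ref{local} give
\[
 \dim\Ext^1(\ke,\ke)\le\sum_{i<r}
 \big(h^2({\rm gr}^i\kh^{-1}\kd)+h^1({\rm gr}^i\kh^0\kd)\big).
\]
The right--hand side does not involve $L$. The pairs consisting of a K3
surface of degree $2n$ in $\PP_{n+1}$ and a subspace $V$ with the above
properties are parametrized by a scheme of finite type which depends only on
$n$. By generic flatness and noetherian induction, $r$ can be chosen uniformly
and the right--hand side is bounded on this scheme.
\end{proof}

\begin{sub}\label{split}\rm
For the bundles of type (b) we have $V=U\otimes R$ with $R=H^0H$, and $S$ is
embedded in $P=\PP R^\vee\cong\PP_n$. The map $\varphi$ is surjective outside
$\Delta$. Under $GL(U)$ the complex $\kd$ decomposes as
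\begin{equation}\label{decomposition}
 \kd=S^2U\otimes\kd^+\ \oplus\ \Lambda^2U\otimes\kd^-,
\end{equation}
where $\kd^\pm$ are the restrictions of the following complexes on
$P\times P$:
\begin{eqnarray*}
 \kd^+&=&\big[S^2R\otimes\ko\to R\otimes\km\to\Lambda^2\km\big](-1,-1),\\
 \kd^-&=&\big[\Lambda^2R\otimes\ko\to R\otimes\km\to S^2\km\big](-1,-1).
\end{eqnarray*}

Let $\kg=\Omega^1_P(1)\boxtimes\ko(-1)$, and let $s:\kg\to\ko$ be the
canonical map whose Koszul complex $\Lambda^\bullet\kg$ resolves the diagonal
of $P\times P$, \cite{Be}. The complex $[R\otimes\ko\to\km]$ contains
$[\kg\to\ko](0,1)$ as a subcomplex, and the quotient is the identity of
$\ko(1,0)$. The inclusion is thus locally a homotopy equivalence. Taking
symmetric and exterior squares, we obtain quasi--isomorphisms
\begin{equation}\label{reduced}
 \kd^+\simeq\big[S^2\kg\to\kg\to0\big](-1,1),\qquad
 \kd^-\simeq\big[\Lambda^2\kg\to\kg\to\ko\big](-1,1),
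\end{equation}
which remain quasi--isomorphisms after restriction to any subvariety.
\end{sub}

\begin{lemma}\label{plus}
$\dim\HH^1(\kl\otimes\kd^+)\le(n+1)^2-1$.
\end{lemma}

\begin{proof}
Let $\kf$ be the cokernel on $X$ of the map $S^2\kg\to\kg$,
$gg'\mapsto s(g)g'+s(g')g$. On $X$ the image of $s$ is $\ki$. Near $\Delta$ we
can therefore choose a frame $g_1,\dots,g_n$ of $\kg$ such that $z_1=s(g_1)$
and $z_2=s(g_2)$ generate $\ki$ and $s(g_j)=0$ for $j>2$. The relations of
$\kf$ are
\[
 z_1g_1,\quad z_2g_2,\quad z_1g_2+z_2g_1,\quad z_1g_j,\quad z_2g_j\qquad(j>2).
\]
Hence $\ki^2\kf=0$ and $\kf/\ki\kf=\kg|\Delta=\Omega^1_P|S$. Moreover the
surjection $\ki/\ki^2\otimes\kg\to\ki\kf$ factors through
$\Omega^1_S\otimes\Omega^1_S$ and identifies $\ki\kf$ with
$\Lambda^2\Omega^1_S=K_S$.

Since $\kl(-1,1)|\Delta=K_S$, Proposition \ref{local} and Serre duality give
\[
 \dim\HH^1(\kl\otimes\kd^+)\le h^2(2K_S)+h^2(K_S\otimes\Omega^1_P)
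 =h^0(-K_S)+h^0(\kt_P|S).
\]
Here $h^0(-K_S)=0$, because $K_S=E_p+E_q$. The Euler sequence and
$H^1\ko_S=0$ give $h^0(\kt_P|S)=(n+1)^2-1$.
\end{proof}

For later use we treat $\kd^-$ for two surfaces at once.

\begin{lemma}\label{minus}
Let $S,\tilde S\subset P$ be surfaces such that $(S,\ko(1),L)$ and
$(\tilde S,\ko(1),\tilde L)$ are admissible. Then for $i=1,2$
\[
 \HH^i\big(S\times\tilde S,(L\boxtimes\tilde L')\otimes\kd^-\big)\cong
 \Ext^{2-i}_P(L,\tilde L)^\vee .
\]
\end{lemma}

\begin{proof}
By (\ref{reduced}) the complex in question is the part in degrees $\ge-2$ of
$(L(-1)\boxtimes\tilde L'(1))\otimes\Lambda^\bullet\kg$. The omitted terms are
\[
 \big(L\otimes\Omega^j_P(j-1)\big)\boxtimes\tilde L'(1-j)
 \qquad\mbox{in degree }-j,\quad j\ge3 .
\]
Since $\Omega_P^j(j+1)$ is globally generated, the first factor is a quotient
of a sum of copies of $L(-2)$ and has no $H^2$. For $j=3$ the second factor
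has no $H^2$ either. Thus $H^4$ vanishes for all these terms, and $H^3$
vanishes for $j=3$. So the omitted part has no hypercohomology in degrees
$\ge0$, and for $i\ge1$ we may use the whole complex.

As $\Lambda^\bullet\kg$ resolves the diagonal, the whole complex computes
$\HH^i(P,L\otimes^{\bf L}\tilde L')$. Now
$\tilde L'=R\mathcal Hom_P(\tilde L,\omega_P)[n-2]$, so this group is
$\Ext_P^{n-2+i}(\tilde L,L\otimes\omega_P)$. Serre duality on $P$ finishes the
proof.
\end{proof}

\begin{proposition}\label{upper}
The bundles of Proposition \ref{existence}(b) satisfy
\[
 \dim\Ext^1(\ke,\ke)\le4n^2+8n+22 .
\]
\end{proposition}

\begin{proof}
We first estimate $\Ext^1_P(L,L)$. A first order deformation of the sheaf $L$
on $P$ is locally cyclic, and hence is a line bundle on a first order
deformation of $S$ in $P$. This gives a linear map
$\Ext^1_P(L,L)\to H^1\kt_S$. Since $H^1\ko_S=0$, its kernel has dimension at
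most $h^0(\kt_P|S)=(n+1)^2-1$. Its image consists of deformations to which $H$
and $L$ extend.

We have $R\pi_*\kt_S=\kt_{S_0}\otimes I_{\{p,q\}}$, so $h^1\kt_S=20+4$, and
the first order deformations of $S$ are the blow--ups of those of $(S_0,p,q)$.
The curves $E_p,E_q$ always extend. Hence $H$ and $L$ extend if and only if
$h$ and $L_0$ do. These are two independent linear conditions, because the
pairing $H^1\kt_{S_0}\times H^1\Omega^1_{S_0}\to H^2\ko_{S_0}$ is perfect.
Therefore
\[
 \dim\Ext^1_P(L,L)\le(n+1)^2-1+22 .
\]
By Proposition \ref{represent}, (\ref{decomposition}) and the two lemmas,
\[
 \dim\Ext^1(\ke,\ke)\le4\big((n+1)^2-1\big)+22=4n^2+8n+22 .
\]
\end{proof}

Equality will follow once we know that the bundle remembers the surface. By a
{\bf datum} we mean a tuple $(S_0,h,\lambda,m,p,q)$ with the following
properties. The classes $h,\lambda$ span a primitive sublattice of
${\rm Pic}\,S_0$ with the intersection numbers of \ref{K3} for $d=n+1$, the
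class $h$ is ample and satisfies (i), and $p\ne q$. Moreover the formulas of
Proposition \ref{existence}(b) define an admissible triple with $h^0H=n+1$ and
a stable instanton. The Picard number may now exceed $2$. In a family of K3
surfaces with the given sublattice these conditions are open.

\begin{proposition}\label{torelli}
Let $\ke$ on $\PP(U\otimes R)$ and $\tilde\ke$ on $\PP(U\otimes\tilde R)$ come
from two data. Let $g:U\otimes R\to U\otimes\tilde R$ be an isomorphism with
$g^*\tilde\ke\cong\ke$. Then $g=g_1\otimes g_2$, where $g_1\in GL(U)$ and
$g_2$ is induced by an isomorphism
$(S,H,L)\cong(\tilde S,\tilde H,\tilde L)$. In particular the two data are
isomorphic and $m=\tilde m$.
\end{proposition}

\begin{proof}
a) {\it The multiplication map $H^0(2H)\to\Hom(A,B)$ is injective.} Its
transpose is the restriction
$H^2(X,\kl(-1,-1))\to H^2(\Delta,K_S(-2))$, so it suffices to show that
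$H^3(\kl(-1,-1)\otimes\ki)=0$. We tensor the complex
$\Lambda^2\kg\to\kg\to\ki\to0$, which is exact outside $\Delta$, with
$\kl(-1,-1)$. Its first two terms become
\[
 (L\otimes\Omega_P^2(1))\boxtimes L'(-3)\qquad\mbox{and}\qquad
 (L\otimes\Omega^1_P)\boxtimes L'(-2).
\]
As in Lemma \ref{minus}, none of the four factors has an $H^2$. So Lemma
\ref{H3} applies.

b) {\it A vector $v\ne0$ is decomposable in $U\otimes R$ if and only if
$b(w)a(v)=0$ for some $w\notin\CC v$.} For $v=(x,y)$ and $w=(x',y')$ the
condition reads $xy'=x'y$, by a). If $v=u\otimes z$, then every
$w\in u\otimes R$ satisfies it. If $x,y$ are linearly independent, it means
that $w=\psi v$ for a rational function $\psi$ whose poles are common
components of $x$ and $y$. By (i) these are exceptional curves. So $\psi$ is
regular on $S_0\setminus\{p,q\}$ and hence constant.

c) By \ref{monads} and b), $g$ carries one Segre variety to the other. As
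$n\ge2$, it has the form $g_1\otimes g_2$. The monads are
$GL(U)$--equivariant, so after identifying $R$ with $\tilde R$ by $g_2$ we may
assume $g={\rm id}$. Then $S$ and $\tilde S$ lie in the same space $P$.

Let $\alpha:A\to\tilde A$, $\theta:C\oplus C\to\tilde C\oplus\tilde C$ and
$\beta:B\to\tilde B$ be an isomorphism of the monads. Let
$\gamma:C\to\tilde C$ be the component of $\theta$ between the first summands.
The formulas in \ref{construction} give
\[
 \gamma(xf)=x\alpha(f),\qquad\beta(xc)=x\gamma(c)
 \qquad(x\in R,\ f\in A,\ c\in C).
\]
So $(\alpha,-\gamma,\beta)$ is a non--zero element of the kernel of the map
\[
 \begin{array}{c}
 \Hom(A,\tilde A)\oplus\Hom(C,\tilde C)\oplus\Hom(B,\tilde B)\\[0.5ex]
 \longrightarrow R^\vee\otimes\big(\Hom(A,\tilde C)\oplus\Hom(C,\tilde B)\big)
 \end{array}
\]
which sends a triple $\tau$ to $x\mapsto x\tau+\tau x$. By Serre duality and
the K\"unneth formula, the transpose of this map is $H^2$ of the last
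differential of $(L\boxtimes\tilde L')\otimes\kd^-$. The cokernel of the
transpose is $\HH^2$ of this complex. Hence $\Hom_P(L,\tilde L)\ne0$ by Lemma
\ref{minus}. This forces $S=\tilde S$. The line bundles $L$ and $\tilde L$
both have degree $H\cdot K_S/2$, so they are isomorphic.

Finally, $(S,H,L)$ determines the minimal model $S_0$, the classes $h$ and
$L_0$, and the points, $p$ being distinguished by $L\cdot E_p=-1$. The number
$m$ is the divisibility of $L_0$.
\end{proof}

\section{Conclusions}

Propositions \ref{existence}, \ref{bounded}, \ref{upper} and \ref{torelli}
combine to give the main result.

\begin{theorem}\label{main}
Let $n\ge2$ and $k>24(n+2)$.
\begin{itemize}
\item[(1)] $MI_{2n+1}(k)$ contains a stable bundle, trivial on a general line,
at which its tangent space has dimension at most $c(n)$. In particular it has
an irreducible component of dimension at most $c(n)$.

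\item[(2)] Let $n\ge5$. For each factorization $k+n+2=m^2e$ with $e\ge2$, the
bundles associated with data $(S_0,h,\lambda,m,p,q)$ are dense in an
irreducible component $Z_m$ of $MI_{2n+1}(k)$. The moduli space is smooth at a
general point $\ke$ of $Z_m$, and
\begin{eqnarray*}
 \dim Z_m\ =\ \dim\Ext^1(\ke,\ke)&=&4n^2+8n+22,\\
 \dim\Ext^2(\ke,\ke)&=&k^2\binom{2n-1}{2}-8n^2k+8n^2+8n+21 .
\end{eqnarray*}

\item[(3)] The components $Z_m$ are pairwise distinct.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{existence}(a) and \ref{bounded}.

K3 surfaces polarized by a fixed lattice of rank $2$ have $18$ moduli
\cite{Do}. Adding the points $p,q$, we obtain a family of data over an
irreducible variety $T$ of dimension $22$, which contains a datum of
Proposition \ref{existence}(b) and in which each isomorphism class occurs only
finitely often. Let $T'\to T$ be the bundle of isomorphisms
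$\CC^{2n+2}\to U\otimes H^0H$. By (\ref{vanishing}) and base change the monads
form a family over $T'$, so we get a morphism $T'\to MI_{2n+1}(k)$.

The group ${\rm Aut}(S,H)$ is finite, since $H^0\kt_S=0$. Hence by Proposition
\ref{torelli} each fibre of this morphism is a finite union of
$GL(U)$--orbits. The closure $Z_m$ of the image therefore has dimension
\[
 22+(2n+2)^2-4=4n^2+8n+22 .
\]
By Proposition \ref{upper} it contains a point at which the tangent space of
$MI_{2n+1}(k)$ has at most this dimension. So the moduli space is smooth at
that point and $Z_m$ is a component. It does not depend on $T$, because the
moduli space of K3 surfaces polarized by our lattice is irreducible, see
\cite{Do}, \cite{Mo}. The value of $\dim\Ext^2$ follows from the Riemann--Roch
formula of \cite[Remark 2.4]{OT},
\[
 h^1\End(\ke)-h^2\End(\ke)=-k^2\binom{2n-1}{2}+8n^2k-4n^2+1 .
\]

If $Z_m=Z_{\tilde m}$, the two images are dense constructible subsets of the
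same irreducible variety and so have a common point. Then $m=\tilde m$ by
Proposition \ref{torelli}.
\end{proof}

The special instantons form an irreducible family of dimension
$2nk+(2n+2)^2-7$, \cite{ST}, whose general member is stable, \cite{AO1}.
Comparison with (1) shows:

\medskip
{\it for every $n\ge2$ and all sufficiently large $k$ the moduli space
$MI_{2n+1}(k)$ is reducible, and the ratio between the largest and the
smallest dimension of a component tends to infinity with $k$.}
\medskip

For $k=2\cdot4^s-n-2$ with $s$ large we may take $m=1,2,4,\dots,2^s$ in (2).
This gives $s+1$ components, hence:

\medskip
{\it for every $n\ge5$ the number of irreducible components of $MI_{2n+1}(k)$
is unbounded as a function of $k$, even if one counts only the generically
smooth components of dimension $4n^2+8n+22$.}
\medskip

The general bundle of $Z_m$ is invariant under $SL(U)$, and so are all its
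small deformations, up to conjugation of the group. Finally, by Proposition
\ref{torelli} the assignment $\ke\mapsto(S_0,h,\lambda)$ is a dominant
rational map from $Z_m$ to the moduli space of lattice polarized K3 surfaces.
This is the modular variety of the stable orthogonal group of an even lattice
of signature $(2,18)$ and discriminant $4(n+1)e$, \cite{Do}. By
\cite[Theorem 1.1]{Ma} it is of general type for all but finitely many pairs
$(n,e)$.

\end{document}
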